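# Exact selective insulators and re-entrant flavor densities of SU(N) fermions in artificial gauge fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study N-component lattice fermions whose internal states are coupled by Raman fields. For N = 3, dynamical mean-field theory predicts selective insulators and flavor densities that decrease as the chemical potential grows. We prove both effects in finite dimensions and extend them to every N. Without flux, a flavor split off by more than a constant times $t^2/U$ is exactly empty or exactly full in the Mott regime, even if the other flavors remain degenerate. In dimension $d\ge2$, for splittings between the scales $t^2/U$ and $t$, every flavor has a region of negative compressibility. The drop in its density does not shrink with the field, and it survives arbitrary synthetic flux and positive temperature. For $N\ge3$ without flux, the anomaly starts at the very edge of the insulator, in every dimension, because the doped carriers are composite.

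---

Fermionic $^{173}$Yb in an optical lattice realizes the SU(N) Hubbard model. Raman beams break this symmetry in a controlled way and act as an artificial gauge field (AGF) along a synthetic dimension. Del Re and Capone [1] treated three flavors and real Raman amplitudes at zero temperature, using dynamical mean-field theory (DMFT). They found insulators in which some flavors are fully polarized, and negative flavor compressibilities $\kappa_a=\partial n_a/\partial\mu$ next to them. They left complex fields and larger N open.

Flavor-selective localization has since been observed [2], and DMFT studies have reached SU(4) [3] and doped SU(N) ferromagnets [4]. For two components, a non-monotonic dependence of the polarization on doping has been measured [5]. On the rigorous side, Grover recently proved the charge gap of the SU(2) model on any graph [6], and perturbation theory controls weakly coupled gapped product states [7]. These results do not give the exact freezing of one flavor beside a gapless magnet, or the sign of $\kappa_a$ in the doped fluid. We know of no earlier proof of either for $N\ge3$.

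Here we prove both, with no assumption on magnetic order or on the nature of the metal. The main result is Theorem 2. Theorem 1 establishes the selective insulators, Theorem 3 locates the anomaly at their edge, and Theorem 4 gives an explicit parameter range on the cubic lattice.

## I. Model and Methods

We use a periodic hypercubic lattice with even side $L\ge4$, volume $V=L^d$ and coordination $z=2d$. The Hamiltonian is $H=K+\sum_xh_x$, with

$$K=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm h.c.}),\qquad h_x=\frac U2\Big(n_x-\frac N2\Big)^2-\mu n_x+\sum_{\sigma\sigma'}c^\dagger_{x\sigma}\tau_{x,\sigma\sigma'}c_{x\sigma'} .$$

The hopping matrix is denoted by $\varepsilon$, with eigenvalues $\varepsilon_k\in[-zt,zt]$.

The Hermitian matrices $\tau_x$ have $x$-independent eigenvalues $\lambda_1\le\dots\le\lambda_N$. This allows $\tau_{x,\sigma\sigma'}=\tau_{\sigma\sigma'}e^{i(\sigma-\sigma')\phi\cdot x}$, and hence any synthetic flux. *Flavor* $a$ is the $a$-th eigenvector of $\tau_x$, with total number $N_a$ and density $n_a=\langle N_a\rangle/V$. The total density is $n=\sum_an_a$.

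We call the field *uniform* if $\tau_x$ does not depend on $x$, as in Ref. [1]. Each $N_a$ is then conserved. Moreover $n_1\ge\dots\ge n_N$, because exchanging two flavors changes only the Raman energy.

Averages refer to the Gibbs state at temperature $T$, or to its $T\to0$ limit. The entropy is at most $NV\ln2$, so any trial state gives

$$\langle H\rangle\le E_{\rm trial}+NVT. \tag{1}$$

The map $c_{x\sigma}\to(-1)^xc^\dagger_{x\sigma}$ sends $\mu\to-\mu$, $\lambda_a\to-\lambda_{N+1-a}$ and $n_a\to1-n_{N+1-a}$. Every statement below therefore has a *mirror* version.

Set
$$\Gamma=Nzt,\qquad \Lambda=\lambda_N-\lambda_1,\qquad \mu_j=U\Big(j-\frac{N+1}2\Big)+\lambda_j .$$
An isolated site accepts its $j$-th atom at $\mu=\mu_j$. For $U\ge10\Gamma$ and $1\le p\le N-1$, define the Mott window
$$I_p=[\mu_p+5\Gamma,\ \mu_{p+1}-5\Gamma].$$
For $\mu\in I_p$ we put $q_x=n_x-p$ and shift $h_x$ so that its minimum is zero. The minimum is attained by filling the lowest $p$ flavors. The atomic energy is convex in $n_x$, and we have:

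- **(a)** $h_x\ge5\Gamma$ if $q_x\neq0$.
- **(b)** $h_x+h_y\ge U$ if $q_x=-q_y\ne0$.
- **(c)** If $q_x=0$, then $h_x\ge\lambda_b-\lambda_p$ when a flavor $b>p$ is present, and $h_x\ge\lambda_{p+1}-\lambda_b$ when a flavor $b\le p$ is absent.

## II. Exact response to the artificial gauge fields

Without interactions, polarizing a flavor requires a splitting of the order of the bandwidth. In the Mott regime the superexchange scale suffices, and the polarization is complete.

**Theorem 1.** *Let the field be uniform, $U\ge10\Gamma$, $\mu\in I_p$, and $\gamma_c=12\Gamma^2/U$. In every ground state, flavor $b$ is exactly empty if $\lambda_b-\lambda_p>\gamma_c$, and exactly full if $\lambda_{p+1}-\lambda_b>\gamma_c$.*

*Proof.* Let $\psi$ be a ground state with energy $E_0$. For a set of sites $S$, write $H=H_{\rm out}+\sum_{x\in S}h_x+K_S$, where $K_S$ contains all bonds touching $S$.

We have $H_{\rm out}\ge E_0$. Indeed, completing a ground state of $H_{\rm out}$ with atomic ground states on $S$ costs no energy. A similar comparison is used in Ref. [6]. Let $F$ be a projector built from occupation numbers in $S$. It commutes with $H_{\rm out}$, so $\langle F(H-E_0)\rangle=0$ implies

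$$\Big\langle F\sum_{x\in S}h_x\Big\rangle\le|\langle FK_S\rangle|. \tag{2}$$

The operator $K_S$ has at most $Nz|S|$ terms $-tO$, with $O=c^\dagger_{ua}c_{va}+{\rm h.c.}$ Each $O$ acts injectively on the occupation configurations that it does not annihilate. Take probabilities from $|\psi|^2$. By Cauchy–Schwarz, hops that start in an event $A$ and end in an event $A'$ contribute at most $\sqrt{\Pr(A)\Pr(A')}$ to $|\langle FO\rangle|$.

Let $m_x$ be the event that flavor $b$ is present at $x$ (in the second case, absent). Let $\gamma>\gamma_c$ be the corresponding splitting. Hopping conserves flavor. So if $m_x$ holds after a hop, then $m_{x'}$ held before it, at a site $x'$ determined by $O$ and $x$. Define, with maxima over all sites and bonds,

$$P_0=\max\Pr(m_x),\qquad P_1=\max\Pr(m_x,\ q_y\ne0),\qquad P_2=\max\Pr(m_x,\ q_u=-q_v\ne0).$$

We apply (2) to each maximizing event.

1. For $P_2$ we have $|S|\le3$, and (b) gives $UP_2\le3\Gamma\sqrt{P_2P_0}$. Thus $\sqrt{P_2P_0}\le3\Gamma P_0/U$.
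2. For $P_1$ we have $|S|\le2$. A hop starting on a bond with $q_u=q_v=0$ creates opposite charges and contributes at most $\sqrt{P_2P_0}$. Every other hop starts with $u$ or $v$ charged and contributes at most $\sqrt{2P_1\cdot P_1}$. By (a), $5P_1\le2(\sqrt{P_2P_0}+\sqrt2P_1)$. Hence $P_1\le\sqrt{P_2P_0}$.
3. For $P_0$ we have $|S|=1$. Hops that start, or end, with $q_u=q_v=0$ contribute at most $\sqrt{P_2P_0}$ each. The others have a charged end both before and after, and contribute at most $2P_1$.

Combining the three steps with (a) and (c),
$$\min(\gamma,5\Gamma)\,P_0\le\Gamma\big(2\sqrt{P_2P_0}+2P_1\big)\le\gamma_cP_0 .$$
Both $\gamma$ and $5\Gamma$ exceed $\gamma_c$, so $P_0=0$. ∎

The proof uses no gap for the unfrozen flavors, and it works on any graph of degree at most $z$.

The order $t^2/U$ is optimal, by the standard one-magnon instability (cf. Ref. [8]). In the polarized state, replace one atom of flavor $p$ by flavor $p+1$, with staggered amplitude. This state couples with matrix element $2t\sqrt z$ to a nearest-neighbor charge pair that costs an extra $U$. It therefore lowers the energy if $\lambda_{p+1}-\lambda_p<\frac12(\sqrt{U^2+16zt^2}-U)\simeq4zt^2/U$.

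With flux or at $T>0$ we use a weaker estimate. For any field, $U\ge10\Gamma$ and $\mu\in I_p$,

$$\frac1V\sum_x\langle h_x\rangle\le\frac{3\Gamma^2}U+2NT. \tag{3}$$

To prove it, write $H=\frac12\sum_xh_x+\sum_{\langle xy\rangle}B_{xy}$, with $B_{xy}=K_{xy}+(h_x+h_y)/2z$ and $\|K_{xy}\|=\Gamma/z$. The operator $B_{xy}$ conserves $q_x+q_y$. When this sum is nonzero, $B_{xy}\ge0$ by (a). When it is zero, let $\beta$ be the norm of the component with $q_x\neq0$. Then (b) gives
$$z\langle B_{xy}\rangle\ge(U/2-\Gamma)\beta^2-2\Gamma\beta\ge-\frac{5\Gamma^2}{2U}.$$
Summing over the $zV/2$ bonds and using (1) with the atomic ground state gives (3).

## III. Results for the doped fluid

Between the fillings $j$ and $j+1$, put $\nu=\mu-\mu_{j+1}$, $q_x=n_x-j$ and $Q=\sum_xq_x$. Up to a constant,

$$H=K-\nu Q+\frac U2\sum_xq_x(q_x-1)+R. \tag{4}$$

Here
$$R=\sum_{a\le j}(\lambda_{j+1}-\lambda_a)(V-N_a)+\sum_{a>j}(\lambda_a-\lambda_{j+1})N_a,\qquad 0\le R\le N\Lambda V.$$
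The interaction in (4) is nonnegative and vanishes if all $q_x\in\{0,1\}$. Appendix A constructs two states of this kind.

**Lemma.** *In each case below there is a state in a box of side $\ell=\ell(N,d)$, with fixed particle number and all $q_x\in\{0,1\}$, that has the stated property.*

*(i) For $d\ge2$ and $j=0$, there is $s\in(0,t]$, with $s/t$ depending only on $N$ and $d$, such that*
$$\langle K+(zt-s)Q\rangle\le-(N-\tfrac12)\mathcal P\ell^d,\qquad \mathcal P=\int(s-zt-\varepsilon_k)_+\frac{d^dk}{(2\pi)^d}.$$

*(ii) For $d\ge1$ and $1\le j\le N-2$, the state has $Q=1$ and $\langle K\rangle\le-(z+\frac14)t$.*

We tile the lattice with such boxes and put $q_x=0$ on the $o(V)$ remaining sites. Hopping between boxes has zero expectation.

### A. Negative flavor compressibility

**Theorem 2.** *There is $c=c(N,d)\in(0,1)$ with the following property. Let $U\ge10\Gamma$, $\Lambda\le ct$ and $T\le ct$. Let the flux be arbitrary and $L\ge L_0(N,d)$. Consider either*

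- *(i) $d\ge2$ and $p=1$, with $\rho=n_b$ and $\gamma=\lambda_b-\lambda_1$ for some $b\ge2$; or*
- *(ii) $d\ge1$ and $2\le p\le N-1$, with $\rho=n_{p+1}+\dots+n_N$ and $\gamma=\lambda_{p+1}-\lambda_p$.*

*Then there is a point $\mu^*$ with $|\mu^*-\mu_p|\le zt$, hence below $I_p$, such that*

$$\rho(\mu^*)\ge c,\qquad\text{while}\qquad\gamma\,\rho(\mu)\le\frac{3\Gamma^2}U+2NT\quad\text{for all }\mu\in I_p. \tag{5}$$

*Proof.* Since $\gamma\le t$, the atomic energies give $\sum_x\langle h_x\rangle\ge\gamma\rho V$ in $I_p$. The second inequality in (5) then follows from (3).

For the first, let $g$ be the one-body density matrix, with $0\le g\le1$. We write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

*Case (i).* Take $j=0$ and $\nu=s-zt$. For small $c$ and large $L$, the Lemma and (1) give $\langle H\rangle\le-(N-\frac34)\mathcal PV$.

Let $A=(\nu-\varepsilon)_+$. It satisfies $0\le A\le s$, and its on-site blocks are $\mathcal P_L$ times the identity, with $\mathcal P_L\to\mathcal P$. By (4), $\langle H\rangle\ge-{\rm Tr}\,Ag$. For large $L$ we therefore have ${\rm Tr}\,A(1-g)\le\frac45\mathcal P_LV$.

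Let $\Pi_b$ project onto the local flavor $b$ at every site. Then
$$\sqrt{\mathcal P_LV}=\|A^{1/2}\Pi_b\|_2\le\|A^{1/2}(1-g)\Pi_b\|_2+\|A^{1/2}g\Pi_b\|_2\le\sqrt{\tfrac45\mathcal P_LV}+\sqrt{s\,n_bV}.$$
Hence $n_b\ge\mathcal P_L/(100s)$.

*Case (ii).* We prove the mirror statement. Take $j=N-p$ and $\nu=-zt$. We must bound from below $N_h=\sum_{a\le j}(V-\langle N_a\rangle)$, the number of holes in the lowest $j$ flavors. For small $c$ and large $L$, the Lemma and (1) give $\langle H\rangle\le-tV/(8\ell^d)$.

Let $\Pi$ project onto the local flavors $a\le j$, and let $\Pi'=1-\Pi$. Since ${\rm Tr}\,\varepsilon\Pi=0$,
$$\langle K\rangle=-{\rm Tr}\,\varepsilon\Pi(1-g)\Pi+{\rm Tr}\,\varepsilon\Pi'g\Pi'-2{\rm Re}\,{\rm Tr}\,\varepsilon\Pi(1-g)\Pi'.$$
The upper flavors contain $\langle Q\rangle+N_h$ atoms, and $\|\Pi(1-g)\|_2^2\le N_h$. Therefore

$$\langle K\rangle\ge-zt\big(\langle Q\rangle+2N_h\big)-2zt\sqrt{NVN_h}. \tag{6}$$

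The last term is absent for a uniform field, since then $\Pi'\varepsilon\Pi=0$. Inserting (6) in (4) gives $\langle H\rangle\ge-4zt\sqrt{NVN_h}$. Thus $N_h/V\ge N^{-1}(32z\ell^d)^{-2}$. Decreasing $c$ once more completes the proof. ∎

Suppose now that $\gamma\ge(2/c)(3\Gamma^2/U+2NT)$. Then $\rho$ falls by at least $c/2$ while $\mu$ rises by at most $6\Gamma$. At $T>0$ this forces $\partial\rho/\partial\mu\le-c/(12\Gamma)$ somewhere. Neither bound deteriorates as the field becomes small.

Every level lies at least $\Lambda/2$ from $\lambda_1$ or from $\lambda_N$. Case (i) and its mirror therefore give the following.

**Corollary.** *Let $d\ge2$ and $N\ge2$, with any Raman spectrum and any flux. There is $C=C(N,d)$ such that, if $C(t^2/U+T)\le\Lambda\le ct$ and $L\ge L_0$, every flavor density drops by at least $c/2$ over some interval of increasing $\mu$.*

In $d=1$, take a uniform field with $\Lambda\le ct$ and all level spacings above $C(t^2/U+T)$. Case (ii) and the ordering of the $n_a$ then give a drop for every flavor if $N\ge4$, and for flavors 1 and 3 if $N=3$.

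For a uniform field at $T=0$, Theorem 1 makes the effect an exact re-entrance. As $\mu$ grows, a flavor appears, reaches a density of order one, disappears completely, and later fills.

The upper scale $t$ is also optimal. If all spacings of a uniform field exceed $2zt$, filling the flavors one after another minimizes the one-body energy and the interaction at once. All $n_a(\mu)$ are then monotone at $T=0$.

### B. Density-driven transition for non-degenerate levels

If $\lambda_{p+1}-\lambda_p>\gamma_c$, the ground state in $I_p$ is the product state with the lowest $p$ flavors full. A single hole of flavor $p$ is an exact eigenstate, and it would end this plateau at $\mu=\mu_p+zt$. The plateau actually ends earlier, and the removed atoms are partly replaced by the flavors that were empty.

**Theorem 3.** *Let the field be uniform, $T=0$, $d\ge1$ and $2\le p\le N-1$. Assume $U\ge10\Gamma$, $\Lambda\le ct$ and $\lambda_{p+1}-\lambda_p>\gamma_c$. Let $\mu_-$ be the lower end of the interval on which the product state minimizes the energy density as $L\to\infty$. Then $\mu_-\ge\mu_p+zt+t/8$. For $\mu_--t/16\le\mu<\mu_-$, all limiting densities satisfy*

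$$n_{p+1}+\dots+n_N\ \ge\ \frac{p-n}{32z}\ >\ 0 .$$

*Proof.* Use the mirror picture with $j=N-p$. The product state has zero energy in (4). Let $e(\nu)$ be the ground-state energy density, and let $\nu_+$ be the upper end of the plateau.

Choose $c$ so that $N\Lambda\ell^d\le t/8$. Each box of Lemma (ii) then has energy at most $-zt-t/8-\nu$. Hence $\nu_+\le-zt-t/8$.

For $\nu_+<\nu\le\nu_++t/16$ we have $e(\nu)<0$. Put $\delta=\langle Q\rangle/V$. Using the ground state at $\nu$ as a trial state at $\nu_+$ gives $e(\nu)+(\nu-\nu_+)\delta\ge0$, so $\delta>0$. The uniform-field version of (6) now gives
$$0>e(\nu)\ge t\delta/16-2ztN_h/V. \qquad ∎$$

For $N=3$ and $p=2$, the density $n_3$ is therefore positive arbitrarily close to the plateau on which it vanishes. The anomaly that Ref. [1] found near the transition extends right up to it.

The simplest composite carrier can be found exactly. Take $N=3$ and $U=\infty$ on the infinite lattice, and add an atom to the $n=1$ insulator. Consider the sector with one hole of flavor 1 and one atom each of flavors 2 and 3. After a staggered particle-hole transformation of flavor 1, these are three distinguishable particles with hopping $-t$. The hole must share a site with at least one atom.

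Let $X$ be the position of the other atom relative to the hole. A zero-momentum state, even in $X$ and symmetric in the two atoms, has kinetic energy $-rt$ if

$$r\Phi(0)=2\sum_e\Phi(e),\qquad r\Phi(X)=\sum_e\Phi(X+e)+\delta_{|X|,1}\Phi(-X)\quad(X\ne0).$$

Here $e$ runs over the $z$ unit vectors, and the last term is the hop of the hole between the atoms.

Let $G_r=(r+\varepsilon/t)^{-1}\delta_0$. Set $\Phi=G_r$ off the origin and $\Phi(0)=G_r(0)-G_r(e)$. This solves the second equation, and the first becomes

$$\frac{G_r(e)}{G_r(0)}=\frac r{r+2z}. \tag{7}$$

The right side increases with $r$ from $1/3$ at $r=z$. The left side is a first-passage generating function. It decreases to zero from Pólya's return probability at $r=z$.

A root $r>z$ gives a positive eigenfunction, and hence the bottom of the spectrum in this sector. If there is no root, the same $\Phi$ at $r=z$ is a positive supersolution, which excludes binding. So **this trion is bound exactly when the return probability exceeds 1/3**. That probability is 1 for $d\le2$, 0.3405… for $d=3$, and below 0.2 for $d\ge4$ [9]. The trion therefore binds precisely for $d\le3$.

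In $d=1$, a total momentum $k$ multiplies the hop of the hole by $e^{\pm ik}$. With $r=\zeta+1/\zeta$ and $\Phi\propto\zeta^{|X|}$ on each half-line, the equations give $\zeta^{-3}-4\zeta^{-1}-\zeta=4\cos k$. Thus $r=2\sqrt2$ at $k=0$, and the effective mass is $m^*/m=4+3\sqrt2$.

The trion beats the bare carrier when $\Lambda<(r-z)t$. We do not claim that it is the lowest carrier. Related hole–magnon bound states are known on frustrated lattices [10], whereas here the lattice is bipartite.

### C. An explicit region of the N = 3 phase diagram

The constants above are not optimized. For the equally spaced levels of Ref. [1], a separate argument gives usable numbers.

**Theorem 4.** *Let $N=3$, $d=3$ and $T=0$, with a uniform field and $\lambda=(-\Delta,0,\Delta)$, where $\Delta=\sqrt2\,\tau$. Suppose*

$$U\ge30t,\qquad\frac{56t^2}U\le\Delta\le\frac32t+\frac{12t^2}U .$$

*Then $n_1$, $n_2$ and $n_3$ are all non-monotonic in $\mu$ as $L\to\infty$.*

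The window is nonempty for every $U\ge30t$, which is five times the half-bandwidth $D=6t$.

*Proof.* Appendix B shows that $(n_1,n_2,n_3)=(1,0,0)$ at $\mu_0=-U/2-\Delta+27t^2/(2U)$. By mirror symmetry, the densities are $(1,1,0)$ at $-\mu_0>3t$.

Appendix C shows that two quantities stay bounded away from zero as $L\to\infty$:

- $n_2+n_3$ at $\mu=\mu_1-3t<\mu_0$;
- $1-n_1+n_3$ at $\mu=-3t$.

Since $n_2\ge n_3$, the first makes $n_2$ non-monotonic. By symmetry the second equals $n_3(3t)+n_3(-3t)$, while $n_3(-\mu_0)=0$. So $n_3$ is non-monotonic, and so is its mirror $n_1$. ∎

### D. The doubly degenerate case

Take the uniform field of Ref. [1] with $\lambda=(-2\tau,\tau,\tau)$. Let $3\tau>\gamma_c$, $U\ge10\Gamma$ and $\mu\in I_2$. By Theorem 1, flavor 1 is exactly full. The other two flavors are then in a ground state of the SU(2) Hubbard model, at a chemical potential within $U/2-5\Gamma$ of its particle-hole symmetric point.

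Grover [6] proves that, for $U>2(1+\sqrt2)zt$, every such ground state is half filled when that distance is below $\sqrt{(U/2-zt)^2-2z^2t^2}$. This covers all of $I_2$. Hence
$$(n_1,n_2,n_3)=(1,\tfrac12,\tfrac12)\quad\text{throughout }I_2.$$
This is the coexistence of a polarized band and a Mott insulator predicted in Ref. [1]. For $d\ge2$ and $3\tau\le ct$, the mirror of Theorem 2(i) shows that $n_1\le1-c$ at a larger $\mu$.

The same argument gives $(1,\frac12,\frac12,0)$ for the SU(4) spectrum $(-\Omega,0,0,\Omega)$ of Ref. [3], whenever $\Omega>\gamma_c$.

## IV. Conclusions

Selective insulators and negative flavor compressibility are properties of the finite-dimensional model at strong coupling, for any number of flavors. They arise from two different scales. The insulator polarizes at splittings of order $t^2/U$, while the doped fluid resists polarization up to splittings of order $t$. Between these scales a flavor must be expelled as the insulator is approached. This mechanism tolerates synthetic flux, and temperatures up to a fixed fraction of the splitting.

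We have not determined the order of the transitions or the effective masses at finite doping. Our explicit range, $U\ge5D$, does not reach the couplings $U\simeq2.5D$ of Refs. [1, 2].

## Appendix A: Proof of the Lemma

Both states are built in a site-independent spin basis, in which $K$ is diagonal in spin.

**(i)** We use the familiar fact that a dilute gas is free at leading order [11]. Let $c_d=(2\pi)^{-d}\int(1-k^2)_+d^dk$, and let $E_i$ be the Dirichlet eigenvalues of the unit cube. Weyl's law gives $\sum_i(\sigma-E_i)_+\sim c_d\sigma^{1+d/2}$.

Fix a large $\sigma$ and fill all levels below it with each of the $N$ components. The normalized wave function $\Phi$, with $Q$ particles, satisfies
$$\int|\nabla\Phi|^2-\sigma Q<-(N-\tfrac14)c_d\sigma^{1+d/2}.$$

For $d\ge2$, the sets where two particles coincide have codimension at least two, and hence zero $H^1$ capacity. We can therefore keep this inequality with a smooth $\Phi$ that has the same antisymmetry and vanishes near these sets and near the boundary.

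Sample $\Phi$ on a grid of spacing $1/\ell$ and put $s=t\sigma/\ell^2$. The resulting state has no multiple occupancy. As $\ell\to\infty$,
$$\langle K+ztQ\rangle=\frac t{\ell^2}\Big(\int|\nabla\Phi|^2+o(1)\Big),\qquad\mathcal P\ell^d=\frac t{\ell^2}\big(c_d\sigma^{1+d/2}+o(1)\big).$$
A large fixed $\ell$ proves the claim.

**(ii)** We let one atom move over a Mott background of other components. A kinetic gain of this kind also drives the flavor-selective state of Ref. [4].

Fill the components below $j$, and arrange components $j$ and $j+1$ in a Néel pattern. Add one atom of component $j+2$ in the lowest orbital $\varphi$ of the box. This state $\Psi_0$ has kinetic energy $-z_\ell t$, with $z_\ell=z\cos\frac\pi{\ell+1}$.

Let $\Psi_1$ be the part of $K\Psi_0$ in which the Néel atom sharing the site $x$ of the added atom has moved to a neighbor $y$. It has the following properties.

- It is orthogonal to $\Psi_0$ and has $q\in\{0,1\}$ on every site.
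- Different pairs $(x,y)$ are orthogonal, so $\|\Psi_1\|^2=t^2\sum_x\varphi_x^2\deg(x)\ge dt^2$, where $\deg(x)$ counts neighbors inside the box.
- No single hop connects two such pairs, since the lattice has no triangles. So $\langle\Psi_1|K|\Psi_1\rangle=0$.

The lowest energy $-rt$ in the span of $\Psi_0$ and $\Psi_1$ therefore obeys $r(r-z_\ell)\ge d$. Choose $\ell$ with $z-z_\ell\le\frac18$. Since $\frac38(z+\frac14)<d$, we get $r\ge z+\frac14$. ∎

## Appendix B: Stability of the polarized state on the cubic lattice

Set $t=1$, $\Delta_0=27/U$, $E=U+\Delta_0\ge30.9$ and $\omega=\varepsilon+E/2>0$. Let $c_{x0}=(-1)^xc^\dagger_{x1}$ describe the holes of flavor 1. At $\mu=\mu_0$, measured from the polarized state,

$$H=H_0+U\sum_x\big[n_{x2}n_{x3}-n_{x0}(n_{x2}+n_{x3})\big]+(\Delta-\Delta_0)(N_2+N_3)+\Delta N_3 .$$

Here $H_0$ gives the species $0,2,3$ the dispersion $\omega$.

Take a ground state $\psi$ with definite flavor numbers, so that $N_2\ge N_3$. Fix $x$. Let $\chi_m$ be $c_{x0}\psi$ projected onto $n_{x2}+n_{x3}=m$, and put $A=\|\chi_1\|^2$ and $B=\|\chi_2\|^2$. The interaction energy at $x$ is at least $-U(A+B)$.

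**Bounding the attraction.** Let $f=f_s=e^{-s\omega}\delta_x$ and $c_a(f)=\sum_yf(y)c_{ya}$. Differentiating in $s$ gives
$$c_{xa}c_{x0}=\int_0^\infty\big[c_a(f)c_0(\omega f)+c_a(\omega f)c_0(f)\big]ds .$$
For $a=2,3$ put $\eta_a=c_{xa}(\chi_1+\frac12\chi_2)$. Then $\sum_a\langle\eta_a,c_{xa}c_{x0}\psi\rangle=A+B$ and $\sum_a\|\eta_a\|^2=A+B/2$.

We use $\|c_0(f)\|=\|f\|$ and $2U|\langle\alpha,\beta\rangle|\le\frac{U^2}2\|\alpha\|^2+2\|\beta\|^2$. With $\Xi=\sum_{a=2,3}c^\dagger_a(f)\eta_a$, this gives

$$2U(A+B)\le\int_0^\infty\Big\{2\sum_{a=0,2,3}\|c_a(\omega f)\psi\|^2+\frac{U^2}2\Big[\|\Xi\|^2+\|f\|^2\Big(A+\frac B2\Big)\Big]\Big\}ds. \tag{B1}$$

The first term, integrated over $s$ and summed over $x$, equals $\langle H_0\rangle$.

Write $f=f_0\delta_x+f_\perp$ with $f_\perp(x)=0$, and define
$$\phi=\|f_\perp\|,\qquad u=\|c_{x3}\psi\|,\qquad v=\|c_3(f_\perp)\psi\|,\qquad S=\sum_{a=2,3}c^\dagger_a(f_\perp)c_{xa}.$$
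The vector $\Xi$ has three orthogonal components: $f_0\chi_2$, $f_0\chi_1+\frac12S\chi_2$ and $S\chi_1$. The anticommutation relations give
$$\|S\chi_2\|^2\le2\phi^2B,\qquad\|S\chi_1\|^2\le\phi^2A+2\phi uv,\qquad\|S^\dagger\chi_1\|\le v+\phi u .$$
The cross term in the middle component is at most $\frac12f_0^2B+\frac12(v+\phi u)^2$. Therefore

$$\|\Xi\|^2\le\|f\|^2\Big(A+\frac32B\Big)+\frac12\big(v^2+6\phi uv+\phi^2u^2\big).$$

Define
$$G=\int_0^\infty\|f\|^2ds,\qquad G_\perp=\int_0^\infty\phi^2ds,\qquad Y=\max_k\int_0^\infty|\hat f_\perp(k)|^2ds,$$
where $\hat f_\perp(k)=e^{-sE/2}(e^{-s\varepsilon_k}-\overline{e^{-s\varepsilon}})$ and the bar is the average over momenta. We have $\sum_x\int v^2ds\le YN_3$ and $\sum_x\int\phi^2u^2ds=G_\perp N_3$. Summing (B1) over $x$ yields

$$(2U-U^2G)\sum_x(A+B)\le\langle H_0\rangle+\theta N_3,\qquad\theta=\frac{U^2}4\big(Y+6\sqrt{YG_\perp}+G_\perp\big).$$

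**The constants.** The distribution of $\varepsilon_k$ is even, with $|\varepsilon_k|\le6$ and $\overline{\varepsilon^2}=6$. Hence
$$EG=\overline{(1-4\varepsilon^2/E^2)^{-1}}\le1+\frac{24}{E^2-144}\le1+\frac{27}{U^2}=\frac EU ,$$
so $UG\le1$.

Averaging over two independent momenta gives $\int f_0^2ds=\overline{(E+\varepsilon+\varepsilon')^{-1}}\ge E^{-1}+12E^{-3}$. Thus $G_\perp\le16.3/E^3$. Finally $|\hat f_\perp(k)|\le e^{-sE/2}(e^{6s}-1)$, so
$$Y\le\frac{72}{E(E-6)(E-12)}\le\frac{146.1}{E^3}.$$
These bounds give $\theta<114/U$. Altogether,

$$\langle H\rangle\ge(\Delta-\Delta_0)(N_2-N_3)+(3\Delta-2\Delta_0-\theta)N_3 .$$

Both coefficients are positive for $\Delta\ge56/U$. Since $\langle H\rangle\le0$, we get $N_2=N_3=0$. Then $\omega>0$ excludes holes as well. ∎

## Appendix C: Instability of a single-flavor Fermi sea

Let $a=1$ or $2$, and $\mu=\mu_a-3t$. Suppose that, along a sequence $L\to\infty$, the flavors below $a$ become full and those above it become empty.

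Take a limit point of these ground states. It is translation invariant, and its energy density is at most that of the free Fermi sea of flavor $a$ with $\varepsilon_F=-3t$. Its one-body density matrix is therefore the Fermi projector, so it is that sea. As a limit of ground states, it satisfies $\langle O^\dagger[H,O]\rangle\ge0$ for every local $O$.

Following Shastry, Krishnamurthy and Anderson [12], take
$$O=\sum_x\varphi_xc^\dagger_{x,a+1}(1-wn_{xa}),\qquad0\le w\le1,$$
with $\varphi$ normalized and slowly varying. Let $\delta$ be the density of the sea, and let $\xi=\langle c^\dagger_{xa}c_{ya}\rangle$ on a bond. The norm is $\mathcal N=1-\delta+(1-w)^2\delta$. As $\varphi$ spreads out, Wick's theorem gives

$$\langle O^\dagger[H,O]\rangle\to(\Delta+3t)\mathcal N+U(1-w)^2\delta-6t\big[(1-w\delta)^2-w^2\xi^2\big]+6tw^2\xi .$$

Since $|\xi|\le\delta$, this is at most
$$(\Delta-3t)\mathcal N+U(1-w)^2\delta+w^2J,\qquad J=6t(\delta+\xi)=\int_{\varepsilon_k<-3t}(6t-\varepsilon_k)\frac{d^3k}{(2\pi)^3}.$$

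Substitute $y_i=2\sin(k_i/2)$. Then $\varepsilon_k=t(|y|^2-6)$ and $d^3k\le(1-|y|^2/4)^{-1/2}d^3y$. Integrating over $|y|^2<3$,

$$\delta\le\frac2{3\pi}-\frac{\sqrt3}{2\pi^2}<\frac18,\qquad J\le\Big(\frac6\pi-\frac{15\sqrt3}{4\pi^2}\Big)t<1.26\,t .$$

Using $\mathcal N\ge7/8$ and minimizing over $w$, the expectation is negative whenever
$$\Delta<3t-\frac{1.44\,tU}{U+10.08\,t}.$$
For $U\ge30t$ the right side exceeds $\frac32t+12t^2/U$. This contradicts the supposition and proves both claims used in Theorem 4. ∎
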